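\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[totalwidth=14cm,totalheight=24cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\PSL{\mathrm{PSL}}
\def\SL{\mathrm{SL}}
\def\Rep{\mathrm{Rep}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\Eu{\mathrm{eu}}
\def\rot{\mathrm{rot}}
\def\ord{\operatorname{ord}}
\def\id{\mathrm{Id}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}
\def\Co{\boldsymbol{c}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\ol#1{\overline{#1}}

\begin{document}

\title[Representation spaces via the maximum principle]{Topology of representation spaces of punctured surface groups in $\PSL_2(\RR)$ via the maximum principle}
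\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Mondello's description of the spaces of representations of a punctured surface group in $\PSL_2(\RR)$ with assigned boundary monodromy and nonzero Euler number. The whole statement is obtained: arbitrary conjugacy classes, the real-analytic diffeomorphism type, the closures and their strata. The original proof depends on non-abelian Hodge theory for noncompact curves and on moduli spaces of parabolic Higgs bundles. Here these are replaced by an energy minimization, one scalar equation and the maximum principle.
\end{abstract}

\maketitle

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.2cm}

\section{Introduction}

A representation of the fundamental group of a Riemann surface in $\PSL_2(\RR)$ can be studied through an equivariant harmonic map $f$ to the hyperbolic plane $\HH$. Such a map has two holomorphic invariants: its Hopf differential $q$ and the divisor of zeros of $\partial f$. When the Euler number is positive, they determine the representation. The divisor moves in a symmetric product of the surface and $q$ moves in an affine space, and this explains the shape of the representation space.

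\subsection{Closed surfaces}

\subsubsection{Connected components}
Let $S$ be closed of genus $g\geq 2$. Goldman \cite{Go88} proved that the components of the space of representations of $\pi_1(S)$ in $\PSL_2(\RR)$ are indexed by the Euler number $e$. For $e>0$, Hitchin \cite{Hi} identified the component with a complex vector bundle over $\Sym^{2g-2-e}(S)$.

\subsubsection{Harmonic maps}
Hitchin's proof uses Higgs bundles and the existence theorem for equivariant harmonic maps \cite{Do} \cite{Co}. For $e=2g-2$, Wolf \cite{Wo89} reached the same parametrization by working directly with the Bochner equation. For the other components, the translation of Hitchin's result into the language of harmonic maps can be found in To\v{s}i\'c \cite{To} and in Diaf--Mesbah--Sagman \cite{DMS}.

\subsection{Surfaces with punctures}

\subsubsection{Relative representation spaces}
On a punctured surface one fixes a conjugacy class at each puncture. Elliptic classes were treated by Boden--Yokogawa \cite{BY} and Nasatyr--Steer \cite{NS}, and cusped hyperbolic structures by Biswas, Ar\'es-Gastesi and Govindarajan \cite{BAG}. Mondello \cite[Theorem 2.19]{Mo} settled the general case with $e\neq0$: each component is the complement of explicit hypersurfaces in an affine bundle over a symmetric product. Connected components for various types of boundary monodromy have since been studied by Ryu--Yang \cite{RY} and Kim--Wan \cite{KWa}. We know of no other proof of the full description.

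\subsubsection{Parabolic Higgs bundles}
The argument of \cite{Mo} takes place inside the moduli space of parabolic $\SL_2(\CC)$-Higgs bundles \cite{Ko} \cite{Yo}, where real representations are fixed by an involution. Its analytic content comes from Simpson's correspondence on noncompact curves \cite{Si}, including his local theory at the punctures. Real-analyticity comes from the work of Konno \cite{Ko} and Biquard--Boalch \cite{BB}.

\subsubsection{Content of the paper}
We prove Mondello's theorem, stated below as Theorem \ref{thm:main}, without any of these results and without Hitchin's theorem, which is the special case of trivial boundary monodromy. There are no parabolic structures, stability conditions or gauge-theoretic quotients. The analysis we quote is classical, and it is listed in Section \ref{sec:classical}. The steps are the following.
\begin{itemize}
\item[(1)] At a puncture, $|\partial f|$ and $|\bar\partial f|$ have decay exponents $a,b\geq0$. Together with the leading coefficient of $q$, they determine the conjugacy class of the monodromy, including the sign of a unipotent (Lemma \ref{lem:end}). The exponents also determine the Euler number (Proposition \ref{prop:euler}).
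\item[(2)] A representation gives a harmonic map by minimization (Proposition \ref{prop:harmonic}). Conversely, the exponents and $q$ give a harmonic map through the Bochner equation, and one pair of barriers handles all types of punctures (Proposition \ref{prop:bochner}).
\item[(3)] The resulting bijection is continuous, even when a unipotent degenerates to the identity, because the number of zeros of $\partial f$ near a puncture is measured by a rotation number (Proposition \ref{prop:homeo}).
\item[(4)] Its inverse is real-analytic by the implicit function theorem for bounded continuous functions, and it is an immersion by the maximum principle (Proposition \ref{prop:analytic}).
\end{itemize}

\begin{remark}
The parametrization by a divisor and a quadratic differential is Hitchin's idea, and the bundle of Section \ref{sec:bundle} is the one found in \cite{Mo}. The existence statement in Proposition \ref{prop:harmonic} is known, see Wolf \cite{Wo91} and Sagman \cite{Sa}; we prove it because we need uniformity in the representation. Barriers for curvature equations go back at least to Kazdan--Warner \cite{KW}. Li--Mochizuki use them for Toda systems on open surfaces \cite{LM1}, and study the solutions with isolated singularities through harmonic bundles \cite{LM2}. The implicit function theorem is applied to harmonic metrics on parabolic bundles by Kim--Wilkin \cite{KWi}. Our contribution lies in the short arguments for (1), (3) and (4) and in the uniform treatment of the punctures.
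\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:rep} introduces the representation spaces and states the theorem. Section \ref{sec:harmonic} contains steps (1) and (2). Section \ref{sec:top} contains steps (3) and (4), and ends with maximal representations and with lifts to $\SL_2(\RR)$.

\subsection{Notation}
Throughout, $S$ is a compact connected Riemann surface of genus $g$ with canonical bundle $K$. The subset $P\subset S$ has $n>0$ points, and $\dot S=S\setminus P$ has negative Euler characteristic. We write $\Gamma=\pi_1(\dot S)$ and choose standard generators, among which $\gamma_p$ turns counterclockwise around $p\in P$. We put $G=\PSL_2(\RR)$ and $\NN=\{0,1,2,\dots\}$.

Around any $p\in S$ we use a coordinate disk $\{|z|\leq1\}$ centered at $p$ that contains no other puncture, and we set
\[
z=\ee^{iw},\qquad w=x+iy,\qquad x\in\RR/2\pi\ZZ,\quad y\geq 0.
\]
This half-cylinder is the \emph{end at $p$}. Ends at different punctures are disjoint. On an end, all quantities are expressed in the coordinate $w$, and limits are taken as $y\to\infty$, uniformly in $x$. We write $A\asymp B$ if $A/B$ lies between two positive constants for large $y$. The Laplacian $\Delta u=u_{xx}+u_{yy}$ is regarded as a density, so no background metric is needed.

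\subsubsection{Convention}
The plane $\HH$ has curvature $-1$. We identify $G$ with the unit tangent bundle of $\HH$ by choosing a unit vector at a point $o$. A unipotent is \emph{positive} or \emph{negative} if it is conjugate in $G$ to the map $\zeta\mapsto\zeta+t$ of the upper half-plane with $t>0$ or $t<0$, respectively.

\section{Representations of the fundamental group}\label{sec:rep}

\subsection{Euler number}
Let $\rot:\widetilde G\to\RR$ be the rotation number on the universal cover of $G$, normalized so that turning counterclockwise through an angle $2\pi t$ has rotation number $t$. It is continuous and invariant under conjugation, and it vanishes on non-elliptic one-parameter subgroups. Multiplication by the positive generator of the center increases it by $1$. As in \cite{BIW} \cite{Mo}, the \emph{Euler number} of $\rho:\Gamma\to G$ is
\[
\Eu(\rho)=-\sum_{p\in P}\rot(\tilde\rho(\gamma_p)),
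\]
where $\tilde\rho:\Gamma\to\widetilde G$ is any lift. It is continuous in $\rho$ and changes sign when $\rho$ is conjugated by a reflection. Adding a puncture with trivial monodromy does not change it.

Let $\Co=(c_p)_{p\in P}$ be conjugacy classes in $G$. The closure $\ol c_p$ is $c_p\cup\{\id\}$ if $c_p$ is unipotent, and $c_p$ otherwise. All elements of $\ol c_p$ have the same rotation number $r_p\in[0,1)$ modulo $\ZZ$. Let $\Hom(\Co)_e$ be the space of $\rho$ with $\rho(\gamma_p)\in c_p$ for all $p$ and $\Eu(\rho)=e$, and put $\Rep(\Co)_e=\Hom(\Co)_e/G$. Define $\Hom(\ol\Co)_e$ and $\Rep(\ol\Co)_e$ in the same way, using the closures.

\subsection{Smoothness}

\begin{lemma}[Representations with nonzero Euler number]\label{lem:smooth}
Let $e\neq0$.
\begin{itemize}
\item[(a)] Suppose that $\rho_j\to\rho$ with $\Eu(\rho)=e$, and that $d(\zeta_j,\rho_j(\gamma)\zeta_j)$ is bounded for each generator $\gamma$. Then the sequence $\zeta_j\in\HH$ is bounded.
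\item[(b)] The action of $G$ on $\Hom(\ol\Co)_e$ is free and proper, and $\Rep(\Co)_e$ is a real-analytic manifold.
\end{itemize}
\end{lemma}
\begin{proof}
On the preimage in $\widetilde G$ of the stabilizer of a point of $\HH\cup\partial\HH$, the function $\rot$ is a homomorphism. So a representation that fixes such a point has $\Eu=0$. The same holds if it preserves a geodesic, since it then commutes with the reflection in that geodesic.

Claim (a) follows, because $\rho$ would fix any accumulation point of $\zeta_j$ in $\partial\HH$. Applying (a) to $\zeta_j=h_jo$, where $h_j^{-1}\rho_jh_j$ is bounded, gives properness. The action is free because a representation that commutes with $h\neq\id$ preserves the fixed set of $h$ in $\HH\cup\partial\HH$. Finally, the map $G^{2g}\times\prod c_p\to G$ given by the relation of $\Gamma$ is a submersion at every representation with discrete centralizer \cite{Go84} \cite{GHJW}.
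\end{proof}

The representation space in \cite{Mo} is the largest Hausdorff quotient of the orbit space. For fixed $\ol\Co$ the Euler number is locally constant, since $\Eu+\sum r_p\in\ZZ$. So by (b) the two definitions agree when $e\neq0$.

\subsection{Statement of the theorem}
Let $P_{hyp}$, $P_+$, $P_-$, $P_0$ be the sets of punctures whose class is hyperbolic, positive unipotent, negative unipotent, trivial. Put $s_-=\#P_-$, $s_0=\#P_0$ and
\[
m=-\chi(\dot S)-e-\sum_{p\in P}r_p,\qquad k=m-s_0-s_-.
\]
Conjugation by a reflection reduces the case $e<0$ to the case $e>0$.

\begin{theorem}[Mondello \cite{Mo}; part (a) by Burger--Iozzi--Wienhard \cite{BIW}]\label{thm:main}
\mbox{}
\begin{itemize}
\item[(a)] The set of values of $\Eu$ on $\Hom(\Gamma,G)$ is $[\chi(\dot S),-\chi(\dot S)]$. If $\Eu(\rho)=-\chi(\dot S)$, then each $\rho(\gamma_p)$ is hyperbolic or positive unipotent, and $\rho$ is the monodromy of a hyperbolic metric with geodesic boundary and cusps.
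\item[(b)] Let $e>0$. The space $\Rep(\Co)_e$ is nonempty exactly when $k\in\NN$, that is, when $e+\sum r_p+s_0+s_-$ is an integer in $(0,-\chi(\dot S)]$. It is then smooth and connected.
\end{itemize}
For $e>0$ and $k\in\NN$ there is a holomorphic affine bundle $\ol\M\to\Sym^k(S\setminus P_{hyp})$ of rank $3g-3+n-m+s_-$, with an affine subbundle $\M_p$ of codimension $1$ for each $p\in P_-$, such that the following hold.
\begin{itemize}
\item[(c)] Let $\M$ be obtained by restricting $\ol\M$ to $\Sym^k(S\setminus(P_{hyp}\cup P_+))$ and removing the subbundles $\M_p$. Then $\Rep(\Co)_e$ is real-analytically diffeomorphic to $\M$.
\item[(d)] This diffeomorphism extends to a homeomorphism $\Rep(\ol\Co)_e\to\ol\M$.
\item[(e)] The homeomorphism sends the locus $\{\rho(\gamma_p)=\id\}$ onto $\M_p$ if $p\in P_-$, and onto the preimage of $p+\Sym^{k-1}(S\setminus P_{hyp})$ if $p\in P_+$.
\end{itemize}
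\end{theorem}

\section{Tame harmonic maps}\label{sec:harmonic}

\subsection{Classical facts}\label{sec:classical}
We freely use interior elliptic estimates, Sobolev compactness \cite{GT} and the real-analytic implicit function theorem in Banach spaces. We also need the following two facts.
\begin{itemize}
\item[(MP)] A subharmonic function $u\leq o(y)$ on an end is bounded above by its maximum on the boundary circle, and it extends subharmonically to $z=0$. (Apply the maximum principle to $u-\eta y$ and let $\eta\to0$.) Hence a subharmonic function on the complement of a finite subset of $S$ is constant if it is $\leq o(y)$ on every end.
\item[(SS)] Let $u_-\leq u_+$ be smooth functions on an open surface with $\Delta u_-\geq N(\cdot,u_-)$ and $\Delta u_+\leq N(\cdot,u_+)$, where $N$ and $\partial_uN$ are continuous. Then $\Delta u=N(\cdot,u)$ has a continuous weak solution between $u_-$ and $u_+$, which is smooth if $N$ is. (This is monotone iteration \cite{St} on an exhaustion.)
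\end{itemize}

For a map $f$ from a Riemann surface to $\HH$, set, in any local coordinate $w=x+iy$,
\[
H=\tfrac14|f_x-if_y|^2,\qquad L=\tfrac14|f_x+if_y|^2,\qquad
Q=\tfrac14\big(|f_x|^2-|f_y|^2-2i\langle f_x,f_y\rangle\big).
\]
The densities $H$ and $L$ measure $\partial f$ and $\bar\partial f$. The Jacobian is $J=H-L$, and $q=Q\,dw^2$ is the \emph{Hopf differential}. We have
\[
HL=|Q|^2,\qquad |df|^2=2(H+L),\qquad |f_y|^2=H+L-2\,\mathrm{Re}\,Q.
\]
Composing $f$ with a reflection exchanges $H$ and $L$. Harmonic maps to $\HH$ have the following local properties (see \cite{SY}, and \cite{Mor} for the first claim of (H4)).
\begin{itemize}
\item[(H1)] The differential $q$ is holomorphic, and so is the section $\partial f$ of $K\otimes f^*T\HH$. Unless $H\equiv0$, the Laplacian of $\log H$ has an atom of mass $4\pi\mu$ at each zero of $\partial f$ of order $\mu$, and elsewhere the \emph{Bochner equation} holds:
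\begin{equation}\label{eq:bochner}
\tfrac12\Delta\log H=H-|Q|^2/H.
\end{equation}
\item[(H2)] The distance between two harmonic maps is subharmonic. If it is a positive constant, then both maps have $J\equiv0$.
\item[(H3)] The variation field $V$ of a family of harmonic maps satisfies
\[
\tfrac12\Delta|V|^2=|\nabla V|^2+|V\wedge f_x|^2+|V\wedge f_y|^2.
\]
In particular, $|f_x|^2$ and $|f_y|^2$ are subharmonic.
\item[(H4)] A locally energy-minimizing $W^{1,2}$ map is smooth and harmonic. A sequence of harmonic maps that is bounded at one point and has locally bounded energy subconverges in $C^\infty_{loc}$.
\end{itemize}

Where $H>0$, the \emph{frame} $F=(f_x-if_y)/|f_x-if_y|$ is a map to $G$. It satisfies $df=\omega F$ and $\nabla F=i\theta F$, with
\begin{equation}\label{eq:frame}
\omega=\sqrt H\,dw+\frac{\ol Q}{\sqrt H}\,d\bar w,\qquad
\theta=\tfrac12\big((\log H)_x\,dy-(\log H)_y\,dx\big).
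\end{equation}
Thus $F^{-1}dF=(\omega,\theta)$, once the Lie algebra of $G$ is identified with $\CC\oplus\RR$. The Maurer--Cartan equations are $d\omega+i\theta\wedge\omega=0$ and $d\theta=\frac i2\omega\wedge\bar\omega$. For the forms \eqref{eq:frame} they say precisely that $Q$ is holomorphic and that \eqref{eq:bochner} holds. Moreover $(d+i\theta)(\sqrt H\,dw)=0$, which is the harmonic map equation. This gives the usual converse to (H1).
\begin{itemize}
\item[(H5)] On a simply connected surface, a holomorphic $q$ and a positive solution $H$ of \eqref{eq:bochner} come from a harmonic map, which is unique up to $G$.
\end{itemize}

\subsection{Behavior at a puncture}
Let $f$ be a harmonic map on the half-plane $\{y\geq0\}$ with monodromy $h\in G$, meaning that $f(w+2\pi)=hf(w)$.

\begin{definition}
The map $f$ is \emph{tame} if either it has finite energy on the half-cylinder, or $|f_y|\to0$ and $|f_x|$ tends to a positive constant.
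\end{definition}

In the first case $|df|\to0$, by (H3) and the mean value inequality. In both cases $Q$ extends holomorphically to $z=0$, with $Q(0)=\frac14\lim|f_x|^2$. Since $|f_y|\to0$, the distance between two tame maps with the same monodromy is $o(y)$.

\begin{example}[Tame maps on a punctured disk]
The map $z^a$ to the Poincar\'e disk, with $a>0$, has a rotation of angle $2\pi a$ as monodromy. The maps $w$ and $-\bar w$ to the upper half-plane, on $\{y\geq1\}$, have positive and negative unipotent monodromy. The map $i\exp(\ell x/2\pi)$ has hyperbolic monodromy of length $\ell$.
\end{example}

If $H>0$ on the circle $\{y=T\}$, the path $x\mapsto F(x+iT)F(iT)^{-1}$, $x\in[0,2\pi]$, joins $\id$ to $h$. It therefore defines a lift $\tilde h_T\in\widetilde G$ of $h$.

\begin{lemma}[Exponents and monodromy]\label{lem:end}
Let $f$ be tame, with $H\not\equiv0$.
\begin{itemize}
\item[(a)] We have $H>0$ for large $y$, and $\nabla\log H\to(0,-2a)$ for some $a\geq0$. Moreover $b:=\ord_{z=0}Q-a$ lies in $[0,\infty]$.
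\item[(b)] If $H>0$ on $\{y=T\}$, then $\rot(\tilde h_T)-a$ is the number of zeros of $\partial f$ in the half-cylinder $\{y>T\}$, counted with multiplicity.
\item[(c)] The conjugacy class of $h$ is given by the following table.
\[
\def\arraystretch{1.25}
\begin{array}{|c|c|}
\hline
\text{exponents} & \text{monodromy}\\
\hline
a=b=0 & \text{hyperbolic, of translation length }4\pi\sqrt{Q(0)}\\
a=0<b & \text{positive unipotent}\\
b=0<a & \text{negative unipotent}\\
a,b>0 & \text{rotation of angle $2\pi a$ (the identity if $a\in\ZZ$)}\\
\hline
\end{array}
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $Q(0)>0$, then $H,L\to Q(0)$. So $\log H$ tends to a constant and its Laplacian tends to $0$. Hence its gradient tends to $0$, and $a=b=0$.

Otherwise $J$ is integrable and tends to $0$. The potential
\[
\Lambda(w)=\frac1\pi\int\log|z-z'|\,J(w')\,dx'dy'
\]
satisfies
\[
\Delta\Lambda=2J,\qquad |\nabla\Lambda(w)|\leq\frac1\pi\int\frac{|J(w')|}{|1-\ee^{i(w'-w)}|}\,dx'dy'.
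\]
This integral tends to $0$. Indeed, on the unit disk about $w$ the kernel is integrable and $J\to0$, while elsewhere the kernel is bounded and tends to $0$ pointwise. Thus $\Lambda=o(y)$.

The function $\log H-\Lambda\leq o(y)$ is subharmonic, so it extends across $z=0$ by (MP). Its Laplacian is then a locally finite measure, and so only finitely many zeros of $\partial f$ lie near $z=0$. It follows that, near $z=0$, this function is $2a\log|z|$ plus a harmonic function of $z$, with $a\geq0$. This gives the limit of $\nabla\log H$. Finally $b\geq0$, because $L=|Q|^2/H$ is bounded.

(b) By (a) and \eqref{eq:frame}, $F^{-1}F_x$ tends to the constant $\xi=(2\sqrt{Q(0)},a)$. Hence the conjugates of $\tilde h_T$ by $F(iT)$ converge to $\exp(2\pi\xi)$ in $\widetilde G$. If $Q(0)>0$, then $a=0$ and this limit is a translation of length $4\pi\sqrt{Q(0)}$. If $Q(0)=0$, it is a rotation through $2\pi a$. For large $T$ the lift $\tilde h_T$ does not depend on $T$, so in both cases $\rot(\tilde h_T)=a$. The claim for any $T$ follows from the argument principle for $\partial f$.

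(c) The limit found in (b) also determines the trace of $h$. This settles the cases $a=b=0$ and $a\notin\ZZ$, and shows that in the other cases $h$ is unipotent or trivial. If $a,b>0$, then $|df|$ decays exponentially. So $f$ converges to a point of $\HH$ fixed by $h$, and $h$ is trivial.

Let $a=0<b$. Use the upper half-plane, with $h(\zeta)=\zeta+t$, and write $f=f_1+if_2$ and $\mu=H(iT)$. The image of $[0,2\pi]+iT$ has length $O(\sqrt\mu)$, so $f_2/f_2(iT)=1+O(\sqrt\mu)$ along it. The area form pulls back to $d(df_1/f_2)$, and $|df|\to0$. Stokes' theorem gives
\[
\int_{y>T}J=\int_{y=T}\frac{df_1}{f_2}=\frac{t}{f_2(iT)}+O(\mu).
\]
On the other hand, $L/H\to0$ and $\nabla\log H\to0$, so $\mu^{-1}\int_{y>T}J\to+\infty$. Hence $t>0$. The case $b=0<a$ follows by composing $f$ with a reflection.
\end{proof}

\subsection{Euler number as a degree}
A $\rho$-equivariant harmonic map $f$ from the universal cover of $\dot S$ to $\HH$ is \emph{tame} if it is tame at every puncture. If $H\not\equiv0$, it has exponents $a_p,b_p$ at every $p\in S$, with $a_p+b_p=\ord_pq+2$. For $p\notin P$, the numbers $a_p-1$ and $b_p-1$ are the orders of vanishing of $\partial f$ and $\bar\partial f$ at $p$. Put
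\[
e(a)=2g-2-\sum_{p\in S}(a_p-1).
\]

\begin{proposition}[Euler number of a tame map]\label{prop:euler}
Let $f$ be tame and $\rho$-equivariant. If $H\not\equiv0$, then $\Eu(\rho)=e(a)$. If $\Eu(\rho)>0$, then $H\not\equiv0$ and $J\not\equiv0$.
\end{proposition}
\begin{proof}
Assume $H\not\equiv0$. Let $Z=P\cup\{p\,|\,a_p\neq1\}$ and $X=S\setminus Z$. Choose a nowhere vanishing vector field on $X$ that equals $iz^{\nu_p}\partial_z$ near each $p\in Z$, so that $\sum\nu_p=2-2g$. Its image under $\partial f$, normalized to unit length, is an equivariant map $\widetilde X\to G$. Lifting this map to $\widetilde G$ gives a lift of the monodromy on $\pi_1(X)$. Near $p$ the map is the frame $F$ turned through the angle $(\nu_p-1)x$. By Lemma \ref{lem:end}(b), the lifted monodromy around $p$ has rotation number $a_p+\nu_p-1$. Summing over $Z$ gives $\Eu(\rho)=e(a)$.

The Gauss--Bonnet formula for the metric $H|dw|^2$ on truncations of $X$, together with Lemma \ref{lem:end}(a), gives in the limit
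\begin{equation}\label{eq:GB}
\int_X\tfrac12\Delta\log H=-2\pi\chi(X)-2\pi\sum_{p\in Z}a_p=2\pi e(a).
\end{equation}
So $\int J=2\pi\,\Eu(\rho)$, and $J\not\equiv0$ if $\Eu(\rho)>0$.

Now assume $H\equiv0$. If $f$ is constant, then $\rho$ fixes a point and $\Eu(\rho)=0$. Otherwise the above applies to the reflected map, whose Jacobian is nonnegative, and gives $\Eu(\rho)\leq0$.
\end{proof}

\subsection{Maps with assigned monodromy}

\begin{proposition}[From representations to harmonic maps]\label{prop:harmonic}
Every $\rho$ with $\Eu(\rho)=e>0$ has a unique tame equivariant harmonic map $f_\rho$. On each $\Hom(\ol\Co)_e$, the map $\rho\mapsto f_\rho$ is continuous for the $C^\infty_{loc}$ topology.
\end{proposition}
\begin{proof}
The distance between two tame $\rho$-equivariant maps is subharmonic on $\dot S$ and $o(y)$ on the ends. It is constant by (MP), and it is zero by (H2) and Proposition \ref{prop:euler}.

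For existence, let $\ell_p\geq0$ be the translation length of $\rho(\gamma_p)$ and let $S^\circ$ be the complement of the ends in $\dot S$. For an equivariant $W^{1,2}_{loc}$ map, put
\[
\E(f)=\int_{S^\circ}|df|^2+\sum_{p\in P}\int_0^\infty\left(\int_0^{2\pi}|df|^2\,dx-\frac{\ell_p^2}{2\pi}\right)dy.
\]
By Cauchy--Schwarz, the bracket is at least $\int|f_y|^2dx\geq0$. So $\E$ bounds the energy on compact sets. It is lower semicontinuous, being the supremum of its truncations.

\emph{A harmonic map with $\E<\infty$ is tame.} This is clear where $\ell_p=0$. Where $\ell_p>0$, the energy on bands of fixed height is bounded and $|f_y|^2$ is integrable. By (H3), $|df|$ is bounded and $|f_y|\to0$. So the holomorphic function $Q$ is bounded and has a limit. Hence $|f_x|$ has a limit too, which is at least $\ell_p/2\pi$.

\emph{The infimum of $\E$ is bounded on compact subsets of $\Hom(\ol\Co)_e$.} We define a test map on each end. If $\rho(\gamma_p)$ is elliptic, take the constant map to its fixed point. If it is hyperbolic, take a constant speed parametrization of its axis by $x$. Otherwise $\rho(\gamma_p)$ is conjugate to $\zeta\mapsto\zeta+t$ by a rotation $R$ about $o$, with $t$ bounded, and we take $R\big(tx/2\pi+i(1+y)\big)$. Extend these maps equivariantly over $S^\circ$ by a partition of unity, averaging in the hyperboloid model. All the choices can be made in a bounded way.

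\emph{Compactness.} Let $\rho_j\to\rho$ in $\Hom(\ol\Co)_e$, and let $f_j$ be $\rho_j$-equivariant with $\E(f_j)$ bounded. In the universal cover, take a relatively compact smooth domain $\Omega$ containing a disk $U$ and its translates by the generators. By the Poincar\'e inequality there are $\zeta_j\in\HH$ with $\int_\Omega d(f_j,\zeta_j)^2$ bounded. Averaging over $U$ the inequality
\[
d(\zeta_j,\rho_j(\gamma)\zeta_j)\leq d(\zeta_j,f_j\circ\gamma)+d(f_j,\zeta_j)
\]
and using Lemma \ref{lem:smooth}(a), we see that $\zeta_j$ is bounded. So $f_j$, read in normal coordinates at $o$, is bounded in $W^{1,2}_{loc}$. A subsequence converges weakly and almost everywhere to a $\rho$-equivariant map $f$ with $\E(f)\leq\liminf\E(f_j)$.

Apply this first to a minimizing sequence for a fixed $\rho$. The limit is harmonic by (H4), hence tame; this is $f_\rho$. Then apply it to the minimizers $f_{\rho_j}$. By (H4) they subconverge in $C^\infty_{loc}$, and every limit is tame, hence equal to $f_\rho$.
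\end{proof}

\subsection{Maps with assigned exponents and Hopf differential}

\begin{definition}
Let $q$ be a meromorphic quadratic differential on $S$, possibly zero. Let $a=(a_p)_{p\in S}$ be real numbers, all but finitely many equal to $1$, and put $b_p=\ord_pq+2-a_p$. The pair $(a,q)$ is \emph{admissible} if $e(a)>0$ and
\begin{itemize}
\item for $p\in P$ we have $a_p,b_p\geq0$, with $Q(0)>0$ if both vanish;
\item for $p\notin P$ we have $a_p\in\ZZ$ and $a_p,b_p\geq1$.
\end{itemize}
\end{definition}

\begin{proposition}[Solution of the Bochner equation]\label{prop:bochner}
Let $(a,q)$ be admissible, and let $Z\supseteq P$ be a finite set outside which $a_p=1$. On $X=S\setminus Z$, equation \eqref{eq:bochner} has exactly one positive solution with $\log H=-2a_py+o(y)$ at each $p\in Z$. This solution comes from a tame equivariant harmonic map on the universal cover of $\dot S$.
\end{proposition}
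\begin{proof}
\emph{Uniqueness.} The right side of \eqref{eq:bochner} is strictly increasing in $H$. So, for two solutions, $|\log(H/H')|$ is subharmonic and $o(y)$. It is constant by (MP), and then zero by the equation.

\emph{Existence.} At $p\in Z$, let $\eps=1$ if $a=0<b$, let $\eps=-1$ if $b=0<a$, and let $\eps=0$ otherwise. Fix $\delta>0$ smaller than all nonzero exponents. Choose a smooth positive density $A$ and a smooth function $v$ on $X$ such that, far in each end,
\[
A=|z|^{2a}y^{-2\eps},\qquad v=|z|^\delta.
\]
Put $B=|q|^2/A$ and $\kappa=\frac12\Delta\log A$. Far in each end,
\[
B\asymp|z|^{2b}y^{2\eps}\ \ (\text{or }B=0\text{ if }q=0),\qquad \kappa=\eps y^{-2},\qquad \Delta v=\delta^2|z|^\delta.
\]
Moreover $\int_X\Delta v=0$, and $\int_X\kappa=2\pi e(a)>0$ as in \eqref{eq:GB}. For $H=A\ee^u$, the equation becomes
\begin{equation}\label{eq:u}
\tfrac12\Delta u=A\ee^u-B\ee^{-u}-\kappa.
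\end{equation}
Far in the ends, all large constants $C$ satisfy
\begin{equation}\label{eq:barriers}
A/C-CB\leq\kappa+\tfrac12\Delta v,\qquad B/C-CA\leq-\kappa+\tfrac12\Delta v.
\end{equation}
The two inequalities are symmetric, so we check the first. If $a=0<b$, then $A=\kappa$. If $a=b=0$, then $A\asymp B$ and $\kappa=0$. If $a>0$, then $A=O(\Delta v)$ and $|\kappa|=O(B)$.

Since $A>0$, the second inequality holds on all of $X$ for large $C$. Hence $C'-v$ is a supersolution of \eqref{eq:u} for large $C'$.

The first inequality needs a correction where $B=0$. Choose a smooth density $\kappa'$ with integral $2\pi e(a)$ that equals $\kappa+\frac12\Delta v$ far in the ends and is positive wherever $B=0$. If $q\neq0$, this is possible because $B$ has finitely many zeros. If $q=0$, it is possible because every $\eps\geq0$ and $e(a)>0$. Solving a Poisson equation on $S$, we get $\kappa'=\kappa+\frac12\Delta v'$ with $v'-v$ smooth on $S$. With $v'$ in place of $v$, the first inequality holds on all of $X$ for large $C$. Hence $v'-C'$ is a subsolution for large $C'$. By (SS), equation \eqref{eq:u} has a \emph{bounded} smooth solution.

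\emph{The harmonic map.} By (H5) we obtain an equivariant harmonic map $f:\widetilde X\to\HH$. It has finite energy on each end where $(a,b)\neq(0,0)$, since $A+B$ is integrable there. Where $a=b=0$, the function $U=\log(H/|Q|)$ is bounded for large $y$ and satisfies $\Delta U=4|Q|\sinh U$. Compare $\pm U$ with $C\ee^{-\lambda y}+\eta y$, for a small $\lambda>0$, and let $\eta\to0$. We find that $U$ decays exponentially. Since $Q(0)>0$, so does
\begin{equation}\label{eq:decay}
|f_y|^2=2|Q|\cosh U-2\,\mathrm{Re}\,Q,
\end{equation}
and $|f_x|^2\to4Q(0)$. Thus $f$ is tame on every end. At $p\in Z\setminus P$ its monodromy is trivial by Lemma \ref{lem:end}(c), and $f$ is Lipschitz in $z$ because $a_p,b_p\geq1$. So $f$ extends across $p$ as a Lipschitz weak solution of the harmonic map equation, and it is smooth there.
\end{proof}

\section{Correspondence and topology}\label{sec:top}

\subsection{The correspondence}

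\begin{theorem}[Representations and admissible pairs]\label{thm:corr}
Taking the exponents and the Hopf differential of $f_\rho$ gives a bijection $\Phi$ from conjugacy classes of representations $\rho:\Gamma\to G$ with $\Eu(\rho)>0$ to admissible pairs $(a,q)$. We have $\Eu(\rho)=e(a)$, and the class of $\rho(\gamma_p)$ is given by Lemma \ref{lem:end}(c).
\end{theorem}
\begin{proof}
The map is well defined by Propositions \ref{prop:euler} and \ref{prop:harmonic}. It is injective by (H5) and the uniqueness in Proposition \ref{prop:bochner}. Given $(a,q)$, the tame map of Proposition \ref{prop:bochner} has a monodromy $\rho$ with $\Eu(\rho)=e(a)>0$, so it equals $f_\rho$.
\end{proof}

\subsection{The affine bundle}\label{sec:bundle}
Fix $\Co$ and $e>0$. Assign weights to the points of $S$ as follows.
\[
\def\arraystretch{1.25}
\begin{array}{|c|c|c|c|c|c|}
\hline
 & p\in P_{hyp} & p\in P_+ & c_p\text{ elliptic} & p\in P_- & p\in P_0\text{ or }p\notin P\\
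\hline
(\alpha_p,\beta_p) & (0,0) & (0,1) & (r_p,1-r_p) & (1,0) & (1,1)\\
\hline
\end{array}
\]
By Lemma \ref{lem:end}(c), we have $\rho(\gamma_p)\in\ol c_p$ if and only if
\[
a_p\in\alpha_p+\NN,\qquad b_p\geq\beta_p,
\]
and, when $c_p$ is hyperbolic of length $\ell_p$, also $Q(0)=(\ell_p/4\pi)^2$. The last condition forces $a_p=0$. We encode $a$ by the effective divisor $D=\sum(a_p-\alpha_p)p$. The condition $e(a)=e$ then reads $\deg D=k$. So $\Rep(\ol\Co)_e$ is empty unless $k\in\NN$, which we now assume.

Put $P'=P\setminus P_0$. By Theorem \ref{thm:corr}, $\Phi$ identifies $\Rep(\ol\Co)_e$ with
\[
\ol\M=\left\{(D,q)\ \left|\
\begin{array}{l}
D\in\Sym^k(S\setminus P_{hyp}),\quad q\in H^0\big(K^2(P'+P_{hyp}-D)\big),\\
Q(0)=(\ell_p/4\pi)^2\ \text{at each }p\in P_{hyp}
\end{array}\right.\right\}.
\]
For $p\in P_+$, we have $\rho(\gamma_p)=\id$ exactly when $a_p>0$, that is, when $p\in D$. For $p\in P_-$, we have $\rho(\gamma_p)=\id$ exactly when $b_p>0$. This locus $\M_p$ is obtained by replacing $P'$ with $P'-p$ in the definition of $\ol\M$. Thus $\Phi$ maps $\Rep(\Co)_e$ onto the set $\M$ of Theorem \ref{thm:main}(c).

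The line bundle $K^2(P'-P_--D)$ has degree $2g-2+e+\sum r_p>2g-2$. So $H^1$ vanishes for it and for all its twists by effective divisors. It follows that the spaces of sections above form holomorphic vector bundles over $\Sym^k(S\setminus P_{hyp})$, and that the values $Q(0)$ at $P_{hyp}$ can be prescribed freely. By Riemann--Roch, $\ol\M$ is a holomorphic affine bundle of rank
\[
h^0\big(K^2(P'-D)\big)=3g-3+n-s_0-k=3g-3+n-m+s_-,
\]
and each $\M_p$ is an affine subbundle of codimension $1$. In particular $\M$ is the complement of a proper analytic subset in a connected complex manifold, so it is nonempty and connected.

To prove parts (b)--(e) of Theorem \ref{thm:main}, it remains to establish the regularity of $\Phi$.

\subsection{Continuity}

\begin{proposition}[Topology of the closure]\label{prop:homeo}
The bijection $\Phi:\Rep(\ol\Co)_e\to\ol\M$ is a homeomorphism.
\end{proposition}
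\begin{proof}
Let $\rho_j\to\rho$. By Proposition \ref{prop:harmonic}, $q_j\to q$ locally uniformly on $\dot S$, hence in the finite-dimensional space $H^0(K^2(2P))$. Around any $p\in S$, take an arbitrarily small coordinate disk $U$ whose boundary circle misses $D$. The frames of $f_{\rho_j}$ along this circle converge to the frame of $f_\rho$, and so the lifts $\tilde h_T$ converge. By Lemma \ref{lem:end}(b), their rotation numbers are $\alpha_p+\deg(D_j|_U)$. Since $\rot$ is continuous, $\deg(D_j|_U)=\deg(D|_U)$ for large $j$. Thus $D_j\to D$.

For the inverse we use Ahlfors' argument \cite{Ah}. Let a harmonic map on the closed unit disk satisfy $|Q|\leq C$, and let $\sigma\geq1$ be the density of the Poincar\'e metric. If $H\not\equiv0$, then $H/\sigma$ has a positive interior maximum. At that point \eqref{eq:bochner} gives $H-C^2/H\leq\sigma$, hence $H\leq\sigma+C$. So $H\leq(1+C)\sigma$ everywhere. By reflection, the same bound holds for $L$.

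Now suppose that $\Phi[\rho_j]\to\Phi[\rho]$. By this estimate, the maps $f_{\rho_j}$ are uniformly Lipschitz on compact sets. Conjugate $\rho_j$ so that $f_{\rho_j}$ sends a fixed base point to $o$. Then $\rho_j$ stays in a compact subset of $\Hom(\ol\Co)_e$. Since $\Phi$ is continuous and injective, every limit point is conjugate to $\rho$.
\end{proof}

\subsection{Analyticity}

\begin{proposition}[Real-analytic structure]\label{prop:analytic}
The map $\Phi^{-1}:\M\to\Rep(\Co)_e$ is a real-analytic diffeomorphism.
\end{proposition}
\begin{proof}
It is a homeomorphism of manifolds, so it suffices to show that it is a real-analytic immersion. Let $t\mapsto(D_t,q_t)$ be a holomorphic chart of $\M$. Take $X$, $A$, $B$, $\kappa$, $v$ and the bounded solution $u_0$ from the proof of Proposition \ref{prop:bochner} for $t=0$. Here $Z=P\cup\mathrm{supp}\,D_0$, and $\delta$ is also taken smaller than all nonzero weights. Let $W$ be a smooth positive density on $X$ that equals $A+B+|z|^\delta$ far in the ends. Denote by $C_b$ the Banach algebra of bounded continuous functions on $X$.

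\emph{The coefficients.} Near $p\in Z$, the divisor $D_t$ is defined by a monic polynomial $\varphi_t(z)$, with $\varphi_0$ a power of $z$, and $Q_t=z^{\alpha+\beta}\varphi_t\psi_t$. Both $\varphi_t$ and $\psi_t$ are holomorphic in $(t,z)$. Define $A_t$ by multiplying $A$, around each $p$, by $|\varphi_t/\varphi_0|^{2\chi_p}$, where $\chi_p$ is a cutoff function equal to $1$ near $p$. Put $B_t=|q_t|^2/A_t$ and $\kappa_t=\frac12\Delta\log A_t$, extended smoothly across $D_t$. On a fixed neighborhood of $p$,
\[
A_t=|\varphi_t|^2\,|z|^{2\alpha}y^{-2\eps},\qquad B_t=|\psi_t|^2\,|z|^{2\beta}y^{2\eps},\qquad \kappa_t=\eps y^{-2}.
\]
The factor $|z|^{2\alpha}y^{-2\eps}$ is $O(W)$. This is clear if $\alpha>0$. If $\alpha=0$, then $a=0$ because we are in $\M$, and the factor is $A$ itself. The same argument applies to $|z|^{2\beta}y^{2\eps}$, and $\kappa=O(A+B)$. Therefore $A_t/W$, $B_t/W$ and $\kappa_t/W$ are real-analytic functions of $t$ with values in $C_b$.

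\emph{The solution.} Let $Y$ be the Banach space of $u\in C_b$ with $\Delta u/W\in C_b$, where $\Delta$ is taken in the sense of distributions. It contains $u_0$. The map
\[
(t,u)\longmapsto\big(\tfrac12\Delta u-A_t\ee^u+B_t\ee^{-u}+\kappa_t\big)/W\in C_b
\]
is real-analytic for small $t$ and $u\in Y$. Its derivative in $u$ at $(0,u_0)$ is $\mathcal L=(\frac12\Delta-H-L)/W$. If $\mathcal Lu=0$, then $|u|$ is bounded and subharmonic, so $u$ is constant and hence zero. For large $C$, the positive function $C-v$ satisfies
\[
-\mathcal L(C-v)=\big((H+L)(C-v)+\tfrac12\Delta v\big)/W\geq\mathrm{const}>0.
\]
So large multiples of $\pm(C-v)$ are barriers for $\mathcal Lu=\phi$, for any $\phi\in C_b$. By (SS), $\mathcal L:Y\to C_b$ is onto, and hence an isomorphism.

The implicit function theorem now gives solutions $u_t\in Y$ that depend analytically on $t$. By interior estimates, they are also analytic in $t$ in every $C^r$ norm on compact sets. By the uniqueness in Proposition \ref{prop:bochner}, $H_t=A_t\ee^{u_t}$ is the solution attached to $(D_t,q_t)$. Integrating \eqref{eq:frame} along fixed paths in $X$, we see that the harmonic maps $f_t$, on compact subsets of $\widetilde X$, and their monodromies $\rho_t$ are analytic in $t$ near $0$.

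\emph{The differential.} Restrict $t$ to a real line whose direction is killed by the differential of $\Phi^{-1}$, and denote derivatives at $t=0$ by dots. After conjugating by a smooth path in $G$, we may assume $\dot\rho=0$. Then $V=\dot f$ is equivariant, so $|V|$ is a function on $X$.

The monodromy around $p\in Z$ stays in one conjugacy class. Hence $\rho_t(\gamma_p)=h_t\rho_0(\gamma_p)h_t^{-1}$ with $h_t=\id+O(t^2)$. The function $d(f_t,h_tf_0)$ is well defined on the end at $p$, where it is subharmonic and $o(y)$. By (MP) it is bounded by its maximum on the boundary circle, which is $O(t)$. Dividing by $|t|$ and letting $t\to0$ shows that $V$ is bounded. By (H3) and (MP), $|V|$ is constant. By (H3) again, $V$ vanishes where $J\neq0$. So $V=0$.

It follows that $\dot q=0$ and $\dot H=0$. Near $p\in Z$, the second equation reads
\[
2\,\mathrm{Re}(\dot\varphi/\varphi_0)=-\dot u.
\]
The right side is bounded and $\deg\dot\varphi<\deg\varphi_0$, so $\dot\varphi=0$. Thus $\dot D=0$ as well, and the differential is injective.
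\end{proof}

This completes the proof of parts (b)--(e) of Theorem \ref{thm:main}.

\subsection{Maximal representations}
The remaining part also follows from the correspondence.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Every admissible pair satisfies
\[
e(a)=-\chi(\dot S)-\sum_{p\in P}a_p-\sum_{p\notin P}(a_p-1)\leq-\chi(\dot S).
\]
Every value in $(0,-\chi(\dot S)]$ occurs, for instance with $q=0$. Reflections and the trivial representation give the other values.

Suppose that equality holds. Then $a_p=0$ at every puncture, so the boundary monodromies are hyperbolic or positive unipotent. Also $H>0$ on $\dot S$. The function $U=\log(L/H)$ satisfies $\Delta U=4H(\ee^U-1)$ wherever it is finite, and it tends to $0$ or $-\infty$ on each end. The maximum principle gives $U\leq0$. Since $J\not\equiv0$, the strong maximum principle gives $U<0$. So $J>0$, and $f_\rho$ is the developing map of a hyperbolic metric on $\dot S$.

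On a unipotent end, $H\asymp y^{-2}$ and $L/H\to0$. The metric is complete and of finite area there, so the end is a cusp. On a hyperbolic end, the curves $x\mapsto f(x+iy)$ converge as $y\to\infty$, because \eqref{eq:decay} decays exponentially. By the proof of Lemma \ref{lem:end}(b), the convergence is $C^1$ and the limit is the axis of $\rho(\gamma_p)$, traversed at constant speed. Let $(\sigma,\tau)$ be the Fermi coordinates of $f$ along and across this axis. For large $y$ we have $\sigma_x\neq0$, so $(\sigma,y)$ are coordinates on the end. At fixed $\sigma$, the function $\tau$ is strictly monotone in $y$ because $J>0$, and it tends to $0$. So the end is a one-sided collar of a closed geodesic.
\end{proof}

\subsection{Lifts to $\SL_2(\RR)$}
We finally recover the description given in \cite{Mo} of the corresponding spaces for $\SL_2(\RR)$.

\begin{corollary}[Representations in $\SL_2(\RR)$]
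Let $e>0$, and let $\hat c_p\subset\SL_2(\RR)$ be conjugacy classes lying over the $c_p$. If the space of conjugacy classes of $\SL_2(\RR)$-representations with these boundary classes and Euler number $e$ is nonempty, then it is a principal $H^1(S;\ZZ/2\ZZ)$-cover of $\Rep(\Co)_e$. The cover is trivial if $k=0$ and connected if $k>0$. The same holds for the closures.
\end{corollary}
\begin{proof}
The closure of $\hat c_p$ maps homeomorphically onto $\ol c_p$. So a lift of $\rho$ is a choice of signs for the other $2g$ generators. The value $\pm\id$ of the relation does not depend on these signs, and it is constant on the connected space $\ol\M$. This gives the covering. If $k=0$, it is trivial because $\ol\M$ is an affine space.

If $k>0$, take a loop in $\M$ along which one point of $D$ runs through a loop $\lambda\subset\dot S$ while the others stay fixed. Normalizing the frames at a base point, we get a loop of representations $\rho_t$. Let $\gamma$ be a smooth based loop in general position. The direction of $\partial f_{\rho_t}(\gamma')$ defines a lift of $\rho_t(\gamma)$ to $\widetilde G$. This lift is periodic in $t$. It is continuous, except for a jump by a generator of the center each time the moving point crosses $\gamma$. So a continuous lift of $\rho_t(\gamma)$ to $\SL_2(\RR)$ comes back multiplied by $(-1)^{\lambda\cdot\gamma}$. By Poincar\'e duality, every deck transformation arises in this way.
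\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938).

\bibitem{BB} O.~Biquard and P.~Boalch, \emph{Wild non-abelian Hodge theory on curves}, Compos. Math. \textbf{140} (2004).

\bibitem{BAG} I.~Biswas, P.~Ar\'es-Gastesi and S.~Govindarajan, \emph{Parabolic Higgs bundles and Teichm\"uller spaces for punctured surfaces}, Trans. Amer. Math. Soc. \textbf{349} (1997).

\bibitem{BY} H.~U. Boden and K.~Yokogawa, \emph{Moduli spaces of parabolic Higgs bundles and parabolic $K(D)$ pairs over smooth curves. I}, Internat. J. Math. \textbf{7} (1996).

\bibitem{BIW} M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. \textbf{172} (2010).

\bibitem{Co} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988).

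\bibitem{DMS} F.~Diaf, A.~Mesbah and N.~Sagman, \emph{Domination between non-Fuchsian representations and anti-de Sitter geometry}, arXiv:2511.10570.

\bibitem{Do} S.~K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Go84} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984).

\bibitem{Go88} W.~M. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. \textbf{93} (1988).

\bibitem{GHJW} K.~Guruprasad, J.~Huebschmann, L.~Jeffrey and A.~Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. \textbf{89} (1997).

\bibitem{Hi} N.~J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).

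\bibitem{KW} J.~L. Kazdan and F.~W. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. \textbf{99} (1974).

\bibitem{KWa} I.~Kim and X.~Wan, \emph{Topological components of surface group representations and signature}, arXiv:2508.05000.

\bibitem{KWi} S.~Kim and G.~Wilkin, \emph{Analytic convergence of harmonic metrics for parabolic Higgs bundles}, arXiv:1705.08065.

\bibitem{Ko} H.~Konno, \emph{Construction of the moduli space of stable parabolic Higgs bundles on a Riemann surface}, J. Math. Soc. Japan \textbf{45} (1993).

\bibitem{LM1} Q.~Li and T.~Mochizuki, \emph{Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces}, arXiv:2010.05401.

\bibitem{LM2} Q.~Li and T.~Mochizuki, \emph{Isolated singularities of Toda equations and cyclic Higgs bundles}, arXiv:2010.06129.

\bibitem{Mo} G.~Mondello, \emph{Topology of representation spaces of surface groups in $\PSL_2(\RR)$ with assigned boundary monodromy and nonzero Euler number}, arXiv:1607.04634.

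\bibitem{Mor} C.~B. Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. \textbf{49} (1948).

\bibitem{NS} B.~Nasatyr and B.~Steer, \emph{Orbifold Riemann surfaces and the Yang--Mills--Higgs equations}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1995).

\bibitem{RY} I.~Ryu and T.~Yang, \emph{Connected components of the space of type-preserving representations}, arXiv:2507.07391.

\bibitem{Sa} N.~Sagman, \emph{Infinite energy equivariant harmonic maps, domination, and anti-de Sitter $3$-manifolds}, arXiv:1911.06937.

\bibitem{St} D.~H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972).

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{Lectures on harmonic maps}, International Press, 1997.

\bibitem{Si} C.~T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990).

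\bibitem{To} O.~To\v{s}i\'c, \emph{Constant energy families of harmonic maps}, arXiv:2404.13774.

\bibitem{Wo89} M.~Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. \textbf{29} (1989).

\bibitem{Wo91} M.~Wolf, \emph{Infinite energy harmonic maps and degeneration of hyperbolic surfaces in moduli space}, J. Differential Geom. \textbf{33} (1991).

\bibitem{Yo} K.~Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. \textbf{33} (1993).

\end{thebibliography}

\end{document}
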